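\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amsthm}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\CO{{\mathcal O}}
\def\CP{{\mathcal P}}
\def\CB{{\mathcal B}}
\def\CD{{\mathcal D}}
\def\la{\langle}
\def\ra{\rangle}
\def\tmu{\widetilde\mu}
\def\tnu{\widetilde\nu}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{An elementary construction of resonances\\ for non-analytic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martinez, Ramond and Sj\"ostrand proved that, for a semiclassical Schr\"odinger operator with a smooth but non-analytic potential, an isolated cluster of resonances can be defined up to any power of the imaginary parts. We give a short proof of this theorem, without pseudodifferential calculus. One integration by parts, the Poincar\'e inequality and the three-circles theorem lead to a resolvent estimate that is uniform in the angle of distortion and needs no assumption on the resonances.
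\end{abstract}

\section{Introduction}

A metastable quantum state is observed in a scattering experiment as a peak with profile $\lambda\mapsto|\lambda-\rho|^{-2}$. The complex number $\rho$ is the resonance: its real part locates the peak and its imaginary part measures the width. Moving $\rho$ by a very small fraction of $|\Im\rho|$ has no visible effect on the profile. It is therefore reasonable to ask for a definition of resonances modulo $\CO(|\Im\rho|^\infty)$.

The usual mathematical definitions \cite{AgCo,BaCo,Hu,HeSj} are exact, but they rely on a complex deformation, hence on some analyticity of the potential. For potentials that are only smooth, time-dependent notions were developed in \cite{Or,GeSi,SoWe}, and almost analytic extensions were used in \cite{CaMaRa}. More recently, Bony, Michel and Ramond \cite{BoMiRa} extended several applications of resonance theory to such potentials by comparison with a truncated potential.

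A definition modulo $\CO(|\Im\rho|^\infty)$ was obtained by Martinez, Ramond and Sj\"ostrand \cite{MRS}. They approximate the operator $P$, up to $\CO(\mu^\infty)$, by operators $P^\mu$ that are analytic in a sector of angle $\mu$, and they show that the resonances of $P^\mu$ in an isolated cluster stabilize as $\mu\to0$. The difficulty is to bound the resolvent of the distorted operator by a power of the angle, however small the angle is compared with $h$.

Our purpose is to give a simpler proof of their theorem, in its full strength. We keep their plan, which is to estimate the resolvent, perturb, and iterate over the scales. The three main steps are carried out differently.
\begin{itemize}
\item In \cite{MRS}, a bound in the upper half-plane is obtained from a specially built $h$-dependent distortion, and a reference operator is inverted separately by symbolic calculus and the sharp G\aa rding inequality. Here both facts are cases of one inequality (Proposition \ref{mult}), proved by integrating by parts for a fixed distortion. The reference operator is made of averages over small cubes.
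\item The Grushin problem, the factorization of its determinant and the three-lines argument with a Gaussian cut-off are replaced by an argument on concentric discs. It does not involve the number or the position of the resonances.
\item The iteration acts on a set with a fixed number of points, and the resonances are read off from its limit. There is no need to treat separately the points that leave the shrinking windows.
\end{itemize}

Several ingredients have a history. Bounds in the upper half-plane for distorted long range operators go back to Burq \cite{Bu}; see also \cite{St}. Multipliers of modulus one are used to prove coercivity for radial complex scaling, for instance by Halla \cite{Ha}. Exponential resolvent bounds by means of a finite rank perturbation and a determinant appear in \cite{Sj}, and counting modes with small cubes is Neumann bracketing. The idea of interpolating between an exponential bound and a bound in the upper half-plane comes from Stefanov and Vodev \cite{StVo} and Tang and Zworski \cite{TaZw}. No result of \cite{MRS} is used in the proofs.

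Section \ref{sec-res} contains the statements, and Section \ref{sec-prel} three elementary lemmas. The basic inequality is proved in Section \ref{sec-dist} and the resolvent estimate in Section \ref{sec-1}. We compare two approximations in Section \ref{sec-2}, pass to the limit in Section \ref{sec-3}, and obtain the set of resonances in Section \ref{sec-4}.

\section{Notations and Main Results}\label{sec-res}

Let $P=-h^2\Delta+V$ on $\R^n$, where $V$ is real and smooth and, for some $\nu>0$ and all $\alpha$,
\begin{equation}\label{V}
\partial^\alpha V(x)=\CO(\la x\ra^{-\nu-|\alpha|}).
\end{equation}
Fix $\tnu\in(0,\nu)$ and write $x=r\omega$ with $|\omega|=1$. An \emph{approximating family} consists of real smooth functions $V^\mu$, for small $\mu>0$, that extend holomorphically in $r$ to the sector $S_\mu=\{\Re r\geq1,\ |\Im r|<2\mu\Re r\}$ and satisfy, for all $\alpha$,
\begin{align}
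\partial^\alpha(V^\mu-V)(x)&=\CO(\mu^\infty\la x\ra^{-\tnu-|\alpha|}), && x\in\R^n,\label{app1}\\
\partial^\alpha V^\mu(r\omega)&=\CO((\Re r)^{-\tnu-|\alpha|}), && r\in S_\mu.\label{app2}
\end{align}
These are the $|x|$-analytic $(\mu,\tnu)$-approximations of \cite{MRS}. We fix one such family and put $P^\mu=-h^2\Delta+V^\mu$. A hat, as in $\widehat V^\mu$ and $\widehat P^\mu$, refers to an arbitrary second family, which may be equal to the first.

A \emph{profile} is a function $a\in C^\infty(\R_+;[0,1])$ that vanishes near $[0,1]$ and equals $1$ near infinity. Put $A(x)=a(|x|)x$ and $F=dA$, a real symmetric matrix. For $0<\theta\leq\mu$, the distortion $x\mapsto x+i\theta A(x)$ turns $P^\mu$ into the following operator, with domain $H^2(\R^n)$:
$$
P^\mu_\theta=-(hG\nabla)^2+V^\mu_\theta,\qquad G=(1+i\theta F)^{-1},\qquad V^\mu_\theta(x)=V^\mu(x+i\theta A(x)).
$$
Fix an energy $\lambda_0>0$, and let
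$$
\Omega_\theta=\{z\in\C\,;\ |\Re z-\lambda_0|\leq\lambda_0/4,\ |\Im z|\leq\lambda_0\theta\}.
$$
From the theory of analytic distortions \cite{Hu,Sj} we take only the facts that underlie the definition of the set $\Gamma(P^\mu)$ of resonances of $P^\mu$. For $z\in\Omega_\theta$, the operator $P^\mu_\theta-z:H^2\to L^2$ is Fredholm of index $0$. The spectrum of $P^\mu_\theta$ in $\Omega_\theta$ consists of isolated eigenvalues of finite algebraic multiplicity, lying in $\C_-:=\{\Im z\leq0\}$. For every profile and every $\theta\in(0,\mu]$, it coincides with $\Gamma(P^\mu)\cap\Omega_\theta$, multiplicities included.

Points of discrete sets are always repeated according to their multiplicity. We write $Y=X+\CO(\alpha)$ if some bijection from $X$ to $Y$ moves each point by $\CO(\alpha)$. For intervals, the same notation refers to the endpoints. For $X\subset\C_-$, an interval $J$ and $t\geq0$, we set
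\begin{gather*}
X[t]=\{\rho\in X\,;\ |\Im\rho|\leq t\},\qquad \Gamma(P^\mu;J,t)=\Gamma(P^\mu)\cap(J-i[0,t]),\\
J^{-t}=\{\lambda\in J\,;\ \dist(\lambda,\R\setminus J)\geq t\}.
\end{gather*}
We fix $\delta>0$ and an integer $N\geq\delta^{-1}$, and put $n_1=n+\delta$. All statements are for $h$ small enough. Neither the threshold on $h$ nor the constants depend on the angles or on the intervals.

The first result holds without any hypothesis on the resonances.

\begin{thm}\label{Th1}
There are a profile $a$ and a constant $C$, independent of $h$, such that for $\mu$ small enough and $0<\theta\leq\mu$,
$$
\|(P^\mu_\theta-z)^{-1}\|\leq\frac{C}{h^n\theta}\prod_{\substack{\rho\in\Gamma(P^\mu)\\ |\rho-z|\leq\lambda_0\theta/2}}\frac{\lambda_0\theta}{|z-\rho|}
$$
whenever $|\Re z-\lambda_0|\leq\lambda_0/8$, $|\Im z|\leq2h^n\theta$ and $z\notin\Gamma(P^\mu)$.
\end{thm}

It allows us to pass from one approximation to another.

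\begin{thm}\label{Th2}
Let $\kappa\geq1$ be a constant, $0<\theta\leq h^\delta$ and $\mu,\mu'\in[\theta,\theta^{1/\kappa}]$. Let $J$ be an interval with $\diam(J\cup\{\lambda_0\})\leq h^\delta$, and let $X\subset\C_-$ be a set of at most $N$ points such that
$$
\Re X\subset J^{-2\lambda_0\theta},\qquad X[\lambda_0\theta]=\Gamma(P^\mu;J,\lambda_0\theta).
$$
Then there is a set $Y\subset\C_-$ such that
$$
Y=X+\CO(\theta^\infty),\qquad Y[h^n\theta]=\Gamma(\widehat P^{\mu'};J^{-\lambda_0\theta},h^n\theta).
$$
\end{thm}

We now recall the hypothesis of \cite{MRS}. Consider $h$-dependent numbers $0<\tmu\leq\mu\leq h^\delta$ and intervals $I\subset J$ with $\diam(J\cup\{\lambda_0\})\leq h^\delta$. Put $X_0=\Gamma(P^\mu;J,\lambda_0\tmu)$ and
$$
\omega_h(\theta)=\theta\Big(\ln\frac1\theta+h^{-n}\big(\ln\frac1h\big)^{n+1}\Big)^{1/2}.
$$
The property $\CP(\tmu,\mu;I,J)$ means that
$$
\Re X_0\subset I,\qquad \#X_0\leq\delta^{-1},\qquad \dist(I,\R\setminus J)\geq h^{-\delta}\omega_h(\tmu).
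$$
Under this hypothesis, a single set describes the cluster at all smaller angles.

\begin{thm}\label{Th3}
Assume $\CP(\tmu,\mu;I,J)$, and $\tmu\geq\mu^{N_0}$ for some constant $N_0\geq1$. Let $J'=J^{-2\lambda_0\tmu}$. There is a set $X_\infty=X_0+\CO(\mu^\infty)$ in $\C_-$ with the following property. For every approximating family $\widehat V$ and every $\mu'\in(0,\tmu]$, some set $Y\subset\C_-$ satisfies
\begin{equation}\label{Y}
Y=X_\infty+\CO((\mu')^\infty),\qquad Y[h^n\mu']=\Gamma(\widehat P^{\mu'};J',h^n\mu').
\end{equation}
Moreover, there is an interval $I'=I+\CO(\mu^\infty)$, with $\Re X_\infty\subset I'\subset J'$, such that $\CP(h^{n_1}\mu',\mu';I',J')$ holds for all $\mu'\in(0,\tmu]$.
\end{thm}

The last statement is the main theorem of \cite{MRS}, namely their Theorem 2.6.

\begin{thm}\label{Th4}
Assume $\CP(\tmu,\mu;I,J)$, and $\tmu\geq\mu^{N_0}$ for some constant $N_0\geq1$. There are intervals $I'=I+\CO(\mu^\infty)$ and $J'=J+\CO(\omega_h(\tmu))$, and a finite set $\Lambda\subset I'-i[0,2h^{2n_1}\tmu]$, with the property
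\begin{itemize}
\item[$(\star)$] to each $\mu'\in(0,\tmu]$ corresponds some $\tau\in[h^{2n_1}\mu',2h^{2n_1}\mu']$ for which
$$
\Gamma(P^{\mu'})\cap(J'-i[0,\tau])=\Lambda\cap(J'-i[0,\tau])+\CO((\mu')^\infty).
$$
\end{itemize}
If $\widetilde\Lambda\subset I'-i[0,2h^{2n_1}\tmu]$ also satisfies $(\star)$, for the same approximating family or for another one, then there are $\tau'\in[\frac12h^{2n_1}\tmu,h^{2n_1}\tmu]$ and a bijection
$$
B:\Lambda\cap(J'-i[0,\tau'])\to\widetilde\Lambda\cap(J'-i[0,\tau'])
$$
such that $B(\lambda)-\lambda=\CO(|\Im\lambda|^\infty)$.
\end{thm}

\begin{rem}
The intermediate results of \cite{MRS} are recovered too. Their Theorem 2.5 is the last assertion of Theorem \ref{Th3}; for their Theorems 2.1 and 2.2, see Remarks \ref{rem1} and \ref{rem2}. Also, our proof of Theorem \ref{Th4} uses the third condition in $\CP$ only through its consequence
\begin{equation}\label{gap}
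I\subset J^{-5\lambda_0\tmu}.
\end{equation}
\end{rem}

\section{Preliminaries}\label{sec-prel}

The first lemma only serves to show that the statements are not empty.

\begin{lem}
Approximating families exist.
\end{lem}

\begin{proof}
Let $\phi$ be the inverse Fourier transform of a real even function in $C_0^\infty(\R)$ that equals $1$ near $0$. Then $\phi$ is entire, real on $\R$, and rapidly decreasing in horizontal strips. Its integral is $1$ and its other moments vanish. By \eqref{V}, the function $v(t,\omega)=e^{\nu t}V(e^t\omega)$ is bounded on $\R\times S^{n-1}$ with all its derivatives. Hence
$$
v^\mu(t,\omega)=\frac1\mu\int_\R\phi\Big(\frac{t-t'}\mu\Big)v(t',\omega)\,dt'
$$
is entire in $t$, and is uniformly bounded with all its derivatives for $|\Im t|\leq2\mu$. For real $t$, Taylor's formula shows that $v^\mu-v$ and all its derivatives are $\CO(\mu^\infty)$. We may take $V^\mu=V+\psi(r)r^{-\nu}(v^\mu-v)(\ln r,\omega)$, where $\psi$ is real and smooth, $\psi=0$ near $0$ and $\psi=1$ on $[1/2,\infty)$.
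\end{proof}

The next two observations are also used, in slightly different forms, in \cite{MRS}.

\begin{lem}\label{close}
If $\kappa$ is a constant and $\mu,\mu'\in[\theta,\theta^{1/\kappa}]$, then $\|\widehat V^{\mu'}_\theta-V^\mu_\theta\|_{L^\infty}=\CO(\theta^\infty)$.
\end{lem}

\begin{proof}
Where $a=0$, this is \eqref{app1}. Elsewhere, expand $f(r)=(\widehat V^{\mu'}-V^\mu)(r\omega)$ to any order $L$:
$$
f(r+i\theta ar)=\sum_{j<L}\frac{(i\theta ar)^j}{j!}f^{(j)}(r)+\CO(\theta^L).
$$
The remainder is bounded by \eqref{app2}, and the terms of the sum are $\CO(\theta^\infty)$ by \eqref{app1}.
\end{proof}

Let $X\subset\C_-$ have at most $N$ points. We call $\tau>0$ \emph{clear for $X$} if $\big||\Im\rho|-\tau\big|\geq\tau/(10N)$ for all $\rho\in X$.

\begin{lem}\label{clear}
Every interval $[t,2t]$, $t>0$, contains a number that is clear for $X$. If $\tau$ is clear for $X$, a bijection $X\to Y\subset\C_-$ that moves each point by less than $\tau/(10N)$ sends $X[\tau]$ onto $Y[\tau]$.
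\end{lem}

\begin{proof}
Each point of $X$ excludes a subset of $[t,2t]$ of measure at most $2t/(5N)$, so not all of $[t,2t]$ is excluded. The second assertion holds because no point can cross the line $\Im z=-\tau$.
\end{proof}

\section{The analytic distortion}\label{sec-dist}

By \eqref{app2} we can fix $R_0\geq2$ so large that, for $|x|\geq R_0$ and any profile $a$,
\begin{equation}\label{small}
|V^\mu|\leq\frac{\lambda_0}{16},\qquad|V^\mu_\theta-V^\mu|\leq\frac{\lambda_0}{16}\,\theta a.
\end{equation}
Let $R=R_0+1$, and let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,R_0]$ and $\chi=1$ on $[R,\infty)$. From now on the profile is
$$
a=\chi^{4n+4},
$$
which we also view as a function of $x$. The eigenvalues of $F$ belong to $\{a,a+ra'\}$, so that $a\leq F\leq C$. Moreover $|\nabla a|+|\nabla F|\leq C\chi^{4n+2}$. Considering the cases $\chi\geq h^{1/4}$ and $\chi\leq h^{1/4}$, we get
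\begin{equation}\label{flat}
h(|\nabla a|+|\nabla F|)\leq Ch^{1/2}(a+h^{n+1}).
\end{equation}

\begin{prop}\label{mult}
There is a constant $C_1\geq\lambda_0$ with the following property. Let $\mu$ be small enough, $0<\theta\leq\mu$, $h^{n+1}\leq s\leq1$ and $m=e^{i\theta(a-s)}$. Then, for $z\in\Omega_\theta$ and $u\in H^2(\R^n)$,
\begin{equation}\label{main}
-\Im\la m(P^\mu_\theta-z)u,u\ra\geq\frac{\theta s}4\|h\nabla u\|^2+\int\Big(\Im z+\frac{\lambda_0\theta}2a-C_1\theta s\Big)|u|^2dx.
\end{equation}
\end{prop}

\begin{proof}
Since $G$ is symmetric, an integration by parts gives
$$
\la m(P^\mu_\theta-z)u,u\ra=\int mG^2h\nabla u\cdot h\nabla\overline u\,dx+\int m(V^\mu_\theta-z)|u|^2dx+E,
$$
where $E$ collects the terms in which the derivative falls on $mG$. We have $|\nabla(mG)|\leq C\theta(|\nabla a|+|\nabla F|)$, so \eqref{flat} yields
$$
|E|\leq Ch^{1/2}\theta\int(a+s)(|h\nabla u|^2+|u|^2)\,dx.
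$$
In a real orthonormal basis of eigenvectors of $F(x)$, the matrix $mG^2$ is diagonal. Its entries are $m(1+i\theta f)^{-2}$ with $a\leq f\leq C$, and
$$
-\Im\big(m(1+i\theta f)^{-2}\big)=\theta(2f-a+s)+\CO(\theta^2(f+s))\geq\frac\theta2(a+s).
$$
Next, by \eqref{small} and $\Re z\geq3\lambda_0/4$,
\begin{align*}
-\Im\big(m(V^\mu_\theta-z)\big)&\geq\Im z+\theta(a-s)(\Re z-V^\mu)-\frac{\lambda_0}{16}\theta a-C\theta^2(a+s)\\
&\geq\Im z+\Big(\frac{5\lambda_0}8-C\theta\Big)\theta a-C\theta s.
\end{align*}
For small $h$ and $\theta$, these two lower bounds absorb $E$, and \eqref{main} follows.
\end{proof}

Take $s=h^{n+1}$ in \eqref{main}. Since $|m|=1$ and $P^\mu_\theta-z$ has index $0$, we obtain
\begin{equation}\label{upper}
\|(P^\mu_\theta-z)^{-1}\|\leq\frac2{\Im z}\qquad\text{for }z\in\Omega_\theta,\quad\Im z\geq2C_1h^{n+1}\theta.
\end{equation}

\section{Proof of Theorem \ref{Th1}}\label{sec-1}

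\subsection{A reference operator}

We now use \eqref{main} with the constant $s=\lambda_0/(4C_1)$, and $m$ denotes the corresponding multiplier. As $a=1$ for $|x|\geq R$, the right-hand side of \eqref{main} is at least
$$
\frac{\theta s}4\|h\nabla u\|^2+\Big(\Im z+\frac{\lambda_0\theta}4\Big)\|u\|^2-\frac{\lambda_0\theta}2\|u\|^2_{L^2(|x|\leq R)}.
$$
Cover the ball $\{|x|\leq R\}$ by $M=\CO(h^{-n})$ non-overlapping cubes of side $h\sqrt{s/(2\lambda_0)}$. Let $\Pi$ be the orthogonal projection onto the span of their characteristic functions. The Poincar\'e inequality on each cube gives
$$
\|u\|^2_{L^2(|x|\leq R)}\leq\|\Pi u\|^2+\frac s{2\lambda_0}\|h\nabla u\|^2.
$$
Therefore, if we set $K=\frac i2\lambda_0\theta\,\overline m\,\Pi$ and $\widetilde P=P^\mu_\theta-K$, then
$$
-\Im\la m(\widetilde P-z)u,u\ra\geq\Big(\Im z+\frac{\lambda_0\theta}4\Big)\|u\|^2.
$$
The operator $K$ has rank $M$, so $\widetilde P-z$ still has index $0$, and
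\begin{equation}\label{ref}
\|(\widetilde P-z)^{-1}\|\leq\frac8{\lambda_0\theta}\qquad\text{for }z\in\Omega_\theta,\quad\Im z\geq-\frac{\lambda_0\theta}8.
\end{equation}

\subsection{Using the Poisson inequality}

Fix a real $\lambda$ with $|\lambda-\lambda_0|\leq\lambda_0/8$, and put
$$
\ell=\lambda_0\theta/24,\qquad z_0=\lambda+i\ell,\qquad\CD=\{|z-z_0|\leq4\ell\}.
$$
The estimate \eqref{ref} holds on $\CD$. There we can write
$$
P^\mu_\theta-z=(\widetilde P-z)(1+T(z)),\qquad T(z)=(\widetilde P-z)^{-1}K,\qquad\|T(z)\|\leq4.
$$
Since $T=T\Pi$, the function $D(z)=\det(1+T(z))$ is the determinant of a holomorphic $M\times M$ matrix. The space $\Ran T+\Ran T^*$ has dimension at most $2M$, it is invariant under $T$, and $T$ vanishes on its orthogonal complement. So $|D|$ is the product of the singular values of $1+T$ on this space, each of which is at most $5$. It follows that
$$
g:=\ln\frac{5^{2M}}{|D|}\geq0,\qquad\|(1+T)^{-1}\|\leq e^g\quad\text{where }D\neq0.
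$$
At the centre, \eqref{upper} shows that $(1+T(z_0))^{-1}=1-(P^\mu_\theta-z_0)^{-1}K$ has norm at most $25$. Hence $|D(z_0)|\geq25^{-2M}$ and $g(z_0)\leq10M$. As $\ln|D|$ is subharmonic, the mean of $g$ over $\partial\CD$ is also at most $10M$.

The order of a pole of the resolvent does not exceed the multiplicity of the eigenvalue. Thus
$$
Q(z)=\ell\,(P^\mu_\theta-z)^{-1}\prod_{\rho\in\Gamma(P^\mu)\cap\CD}\frac{z-\rho}{8\ell}
$$
is holomorphic near $\CD$. Each factor of the product has modulus at most $1$ on $\CD$, so \eqref{ref} gives $\ln\|Q\|\leq g$ there. For unit vectors $u,v$, the subharmonic function $\ln|\la Qu,v\ra|$ is therefore bounded by the Poisson integral of $g|_{\partial\CD}$. For $|z-z_0|\leq2\ell$, the Poisson kernel with respect to normalized arc length is at most $3$. Since $g\geq0$, we conclude that
\begin{equation}\label{expo}
\ln\|Q(z)\|\leq30M\qquad\text{for }|z-z_0|\leq2\ell.
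\end{equation}

\subsection{Using the three-circles theorem}

Let $S(t)=\sup_{|z-z_0|\leq t}\|Q(z)\|$ and $y=2h^n\theta$. On the disc $|z-z_0|\leq\ell-y$ we have $\Im z\geq y$, so \eqref{upper} gives $S(\ell-y)\leq2\ell/y$. By Hadamard's theorem, applied to the functions $\la Qu,v\ra$, $\ln S$ is a convex function of $\ln t$. Thus
$$
\ln S(\ell+y)\leq(1-\beta)\ln S(\ell-y)+\beta\ln S(2\ell),\qquad\beta=\frac{\ln(\ell+y)-\ln(\ell-y)}{\ln(2\ell)-\ln(\ell-y)}=\CO(h^n).
$$
Now $\beta M=\CO(1)$, and \eqref{expo} yields $S(\ell+y)\leq Ch^{-n}$. The disc $|z-z_0|\leq\ell+y$ contains the segment $\lambda+i[-y,y]$. On this segment we have proved that
$$
\|(P^\mu_\theta-z)^{-1}\|\leq\frac C{h^n\theta}\prod_{\rho\in\Gamma(P^\mu)\cap\CD}\frac{8\ell}{|z-\rho|}.
$$
Every $\rho\in\CD$ satisfies $|z-\rho|\leq8\ell=\lambda_0\theta/3$, and all the factors in Theorem \ref{Th1} are larger than $1$. The theorem follows.\qed

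\begin{rem}\label{rem1}
Assume $\CP(\tmu,\mu;I,J)$, $\theta\leq\tmu$ and $\Re z\in J^{-\lambda_0\theta}$. Then only points of $X_0$ occur in the product, and the resolvent is $\CO(\theta^{-1-n/\delta})\prod_{\rho\in X_0}|z-\rho|^{-1}$. This is the estimate of \cite[Theorem 2.1]{MRS}, for our profile and in a larger region.

The proof also applies to the profile used there, which equals $1$ beyond $R=2n_1\ln\frac1h$ and satisfies $a\leq F\leq2$ and $|\nabla a|+|\nabla F|\leq C(h^{n_1}+Ra)$. Indeed, \eqref{flat} then holds with $o(1)$ in place of $Ch^{1/2}$, which is enough for Proposition \ref{mult}. We have $M=\CO((R/h)^n)$, and the choice $y=2(h/R)^n\theta$ gives Theorem \ref{Th1} with $(h/R)^n\gg h^{n_1}$ in place of $h^n$.
\end{rem}

\section{Proof of Theorem \ref{Th2}}\label{sec-2}

Choose $\tau\in[h^n\theta,2h^n\theta]$ clear for $X$, and let $\CB=J^{-\lambda_0\theta}+i[-\tau,\tau]$. Put
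$$
W=\widehat P^{\mu'}_\theta-P^\mu_\theta,\qquad\varepsilon=\big(\|W\|+e^{-1/\theta}\big)^{1/(N+1)}.
$$
By Lemma \ref{close}, $\varepsilon=\CO(\theta^\infty)$. Since $h\geq\theta^{1/\delta}$, the closed discs of radius $\varepsilon$ centred at the points of $X$ do not meet $\partial\CB$. Those inside $\CB$ are centred at the points of $X[\tau]=\Gamma(P^\mu)\cap\CB$.

If $z\in\CB$, every resonance of $P^\mu$ within distance $\lambda_0\theta/2$ of $z$ lies in $J-i[0,\lambda_0\theta]$, hence in $X$. So, for $z\in\CB$ outside the discs, Theorem \ref{Th1} gives
$$
\|W\|\,\|(P^\mu_\theta-z)^{-1}\|\leq\varepsilon^{N+1}\,Ch^{-n}\theta^{-1}\varepsilon^{-N}\leq\frac12.
$$
Thus, for all $t\in[0,1]$, the spectrum of $P^\mu_\theta+tW$ in $\CB$ is contained in the union of the discs. The Riesz projection attached to a connected component of this union depends continuously on $t$, so its rank is constant. Each component has diameter at most $2N\varepsilon$. Comparing $t=0$ with $t=1$, we find
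$$
\Gamma(\widehat P^{\mu'})\cap\CB=X[\tau]+\CO(\varepsilon).
$$
The set $Y$ obtained from $X$ by replacing $X[\tau]$ with $\Gamma(\widehat P^{\mu'})\cap\CB$ has the required properties.\qed

\begin{rem}\label{rem2}
Assume $\CP(\tmu,\mu;I,J)$, $\mu^{N_0}\leq\theta\leq\tmu$ and $\theta\leq\mu'\leq\mu^{1/N_1}$. Apply Theorem \ref{Th2} with $X=X_0$ and $\kappa=N_0N_1$, and then Lemma \ref{clear} with some $\tau\in[h^{n_1}\theta,2h^{n_1}\theta]$ clear for $X_0$. This gives \cite[Theorem 2.2]{MRS}, with $J'=J^{-\lambda_0\theta}$.
\end{rem}

\section{Proof of Theorem \ref{Th3}}\label{sec-3}

Let $q=h^n/\lambda_0\leq1/2$. For $k\geq0$, define
$$
\theta_k=q^k\tmu,\qquad\mu_0=\mu,\quad\mu_{k+1}=\theta_k,\qquad J_0=J,\quad J_{k+1}=J_k^{-\lambda_0\theta_k}.
$$
All the $J_k$ contain $J'=J^{-2\lambda_0\tmu}$. We have $h\geq\mu_k^{1/\delta}$, $\theta_1\geq q\mu_0^{N_0}$, and $\theta_{k+1}=q^2\mu_k$ for $k\geq1$. Hence, with $\kappa=N_0+1+2n/\delta$,
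\begin{equation}\label{scales}
\mu_k^\kappa\leq\theta_{k+1}\leq\theta_k\leq\mu_k\qquad\text{for all }k\geq0.
\end{equation}

Starting from $X_0$, we construct sets $X_k\subset\C_-$ such that
\begin{equation}\label{ind}
X_k[\lambda_0\theta_k]=\Gamma(P^{\mu_k};J_k,\lambda_0\theta_k),\qquad X_{k+1}=X_k+\CO(\theta_k^\infty),
\end{equation}
where the constants are those of Theorem \ref{Th2} and do not depend on $k$. Suppose that $X_0,\dots,X_k$ are constructed. So far each point has moved by at most $C\sum_j\theta_j^2\leq\lambda_0\tmu$. By \eqref{gap},
\begin{equation}\label{inside}
\Re X_k\subset J^{-4\lambda_0\tmu}\subset J_k^{-2\lambda_0\theta_k}.
\end{equation}
In view of \eqref{scales}, Theorem \ref{Th2} applies to $X_k$ and $J_k$, with the angle $\theta_k$ and the operators $P^{\mu_k}$ and $P^{\mu_{k+1}}$. Since $h^n\theta_k=\lambda_0\theta_{k+1}$, it provides $X_{k+1}$.

Label the points of the $X_k$ by following the bijections in \eqref{ind}. For each $L\geq1$ we have $\sum_{j\geq k}\theta_j^L\leq2\theta_k^L$. The sets therefore converge, and their limit satisfies
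$$
X_\infty=X_k+\CO(\theta_k^\infty)\qquad\text{uniformly in }k.
$$

Given $\mu'\in(0,\tmu]$, choose $k$ with $\theta_{k+1}<\mu'\leq\theta_k$. By \eqref{scales}, $\mu'\leq\theta_k\leq\mu_k\leq(\mu')^{1/\kappa}$. We can thus apply Theorem \ref{Th2} to $X_k$ and $J_k$ once more, now with the angle $\mu'$ and the operators $P^{\mu_k}$ and $\widehat P^{\mu'}$. We get $Y=X_k+\CO((\mu')^\infty)=X_\infty+\CO((\mu')^\infty)$ with
$$
Y[h^n\mu']=\Gamma(\widehat P^{\mu'};J_k^{-\lambda_0\mu'},h^n\mu').
$$
By \eqref{inside}, $\Re Y\subset J'\subset J_k^{-\lambda_0\mu'}$. This proves \eqref{Y}.

Finally, take $\widehat V^{\mu'}=V^{\mu'}$. The real parts of $X_\infty$ and of all the sets $Y$ lie in a closed $\CO(\tmu^\infty)$-neighbourhood $I'$ of $I$, and $I'\subset J'$ by \eqref{gap}. As $\#Y=\#X_0$ and $\lambda_0h^{n_1}\leq h^n$, the first two conditions of $\CP(h^{n_1}\mu',\mu';I',J')$ follow from \eqref{Y}. For the third, note that $\omega_h(\theta)/\sqrt\theta$ is increasing for $\theta<1/e$, so that
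$$
\dist(I',\R\setminus J')\geq h^{-\delta}\omega_h(\tmu)-3\lambda_0\tmu\geq h^{-\delta}h^{n_1/2}\omega_h(\tmu)\geq h^{-\delta}\omega_h(h^{n_1}\mu').
$$
This completes the proof.\qed

\section{Proof of Theorem \ref{Th4} -- The set of resonances}\label{sec-4}

Take $I'$, $J'$ and $X_\infty$ from Theorem \ref{Th3}, and set
$$
\Lambda=X_\infty[2h^{2n_1}\tmu].
$$
For $\mu'\leq\tmu$ we have $h^{2n_1}\mu'\geq(\mu')^{1+2n_1/\delta}$. Thus an error $\CO((\mu')^\infty)$ is also $\CO((h^{2n_1}\mu')^\infty)$.

To prove $(\star)$, choose $\tau\in[h^{2n_1}\mu',2h^{2n_1}\mu']$ clear for $X_\infty$. By \eqref{Y} and Lemma \ref{clear},
$$
\Gamma(P^{\mu'};J',\tau)=Y[\tau]=X_\infty[\tau]+\CO((\mu')^\infty),
$$
and $X_\infty[\tau]=\Lambda\cap(J'-i[0,\tau])$.

Now let $\widetilde\Lambda$ satisfy $(\star)$ for a family $\widehat V$. For $j\geq0$, put $\sigma_j=2^{-j}h^{2n_1}\tmu$, and choose $t_j\in[\sigma_j/2,\sigma_j]$ clear for $X_\infty$. The sequence $t_j$ is nonincreasing and tends to $0$.

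Fix $j$, and let $Y$ be given by \eqref{Y} for $\mu'=2^{-j}\tmu$. The property $(\star)$ says that $\widetilde\Lambda[\tau]=Y[\tau]+\CO(\sigma_j^\infty)$ for some $\tau\in[\sigma_j,2\sigma_j]$. Replace the part $Y[\tau]$ of $Y$ with $\widetilde\Lambda[\tau]$. The resulting set $Z_j$ satisfies
$$
Z_j=X_\infty+\CO(\sigma_j^\infty),\qquad Z_j[\sigma_j]=\widetilde\Lambda[\sigma_j].
$$
Let $B_j:X_\infty\to Z_j$ be the corresponding bijection. Both $t_j$ and $t_{j+1}$ are clear for $X_\infty$ and lie in $[\sigma_j/4,\sigma_j]$. By Lemma \ref{clear}, $B_j$ sends $\Lambda[t_j]$ onto $\widetilde\Lambda[t_j]$, and $\Lambda[t_{j+1}]$ onto $\widetilde\Lambda[t_{j+1}]$. It therefore matches the points of $\Lambda$ and of $\widetilde\Lambda$ in the layer $t_{j+1}<|\Im z|\leq t_j$. In this layer $\sigma_j\leq4|\Im\lambda|$, so that
$$
B_j(\lambda)-\lambda=\CO(|\Im\lambda|^\infty)\qquad\text{uniformly in }j.
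$$

It remains to consider the real points. Fix $h$. The sets $\Lambda[t_0]$ and $\widetilde\Lambda[t_0]$ are finite, so for large $j$ we have $\Lambda[t_j]=\Lambda\cap\R$ and $\widetilde\Lambda[t_j]=\widetilde\Lambda\cap\R$. These two sets are matched by $B_j$ with an error that tends to $0$ as $j\to\infty$. Hence they are equal, multiplicities included.

We take $\tau'=t_0$, and define $B$ to be $B_j$ on the $j$-th layer and the identity on $\Lambda\cap\R$. This is the required bijection.\qed

\end{document}
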